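\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the corrections to Einstein's relation\\ in a tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Latorre, Pavliotis and Kramer expanded the drift and the diffusion coefficient of a Langevin particle in a tilted periodic potential in powers of the tilt, and thereby obtained corrections of all orders to Einstein's relation. We give a short proof of their result. The stationary density and the solution of the cell problem are written in terms of a single resolvent. The two hierarchies of Poisson equations come from its geometric series, and the corrected Einstein relation comes from its derivative. No inductive check of solvability conditions is needed, and the series are shown to converge. We also prove that the corrections vanish identically only when the potential is constant.
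\end{abstract}

\section{Introduction}
\label{sec:intro}

A Brownian particle pulled through a periodic landscape is among the simplest systems with a nonequilibrium steady state. It models, for example, Josephson junctions and diffusion on crystal surfaces~\cite[Ch.~11]{Risken}. Its position obeys the Langevin equation
\begin{equation}\label{e:langevin}
\ddot q=-V'(q)+F-\gamma\dot q+\sqrt{2\gamma\beta^{-1}}\,\dot W .
\end{equation}
Here $V$ is a smooth potential of period $L$, $F\in\R$ is the tilt, $\gamma>0$ is the friction, $\beta>0$ is the inverse temperature and $W$ is a one-dimensional Brownian motion. Transport over long times is described by the drift and the diffusion coefficient,
\begin{equation}\label{e:limits}
U=\lim_{t\to\infty}\frac{\E\,[q(t)-q(0)]}{t},\qquad
D=\lim_{t\to\infty}\frac{\operatorname{Var}[q(t)-q(0)]}{2t}.
\end{equation}
In the overdamped limit both can be reduced to quadratures~\cite{Stratonovich,Reimann}. No such formulas are known for~\eqref{e:langevin}.

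At $F=0$ the two coefficients are linked by Einstein's relation
\begin{equation}\label{e:einstein}
D=\beta^{-1}\frac{dU}{dF},
\end{equation}
proved for this model by Rodenhausen~\cite{Rodenhausen}. Its extension to $F\ne0$ was proposed in~\cite{CM} and found to be inexact for overdamped motion in~\cite{Reimann,SA}. Baiesi, Maes and Wynants~\cite{BMW} expressed the discrepancy through time correlations. Latorre, Pavliotis and Kramer~\cite{LPK} computed it to all orders in $F$. In outline, their result is the following; the full statement is Proposition~\ref{prop:detailed}.

\begin{prop}\label{prop:main}
For small $F$,
\[
U=\sum_{\ell\ge1}F^\ell V_\ell,\qquad
D=\sum_{\ell\ge0}F^\ell\Big[\beta^{-1}V_{\ell+1}+\sum_{n=1}^{\ell}\Sigma_{n\ell}\Big]
=\beta^{-1}\frac{dU}{dF}+\sum_{\ell\ge1}F^\ell\sum_{n=1}^{\ell}\Xi_{n\ell},
\]
with coefficients determined by Poisson equations for the dynamics at $F=0$. If $V$ is even, then $V_\ell=0$ for even $\ell$, and $\Sigma_{n\ell}=\Xi_{n\ell}=0$ for odd $\ell$.
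\end{prop}

The derivation in~\cite{LPK} inserts formal series into the Fokker--Planck equation and the cell problem. Its main step is a lemma which establishes, by a joint induction, the solvability of the resulting equations and a two-index family of identities between their solutions. These identities are then used to resum the series for $D$.

Our proof solves the equations first and expands afterwards. Let $G$ be the solution operator of the equilibrium Poisson equation, let $K=\partial_pG$, and let $R=(I-FK)^{-1}$. One short computation expresses both the stationary density and the solution of the cell problem through $R$. The Poisson equations of~\cite{LPK} are then solved by explicit powers of $K$, and the rule $dR/dF=RKR$ replaces the lemma and the resummation. The only result we import for this proof, apart from the Gaussian Poincar\'e inequality, is the well-posedness at fixed $F$ of the equations that define $U$ and $D$. That result is also the starting point of~\cite{LPK}.

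Several ingredients are known. The operator $K$, and the splitting of $p$ into creation and annihilation operators, appear in~\cite{LPK}. Convergent Neumann series for the stationary density are standard; see~\cite{JS}, \cite[Sec.~5]{LS} and~\cite[Sec.~2.3]{IOS}. The formula for $dU/dF$ in~\eqref{e:mobility} is a form of linear response around a steady state. It is derived, for instance, in~\cite[Eq.~(14)]{Seifert}, assuming smooth dependence on $F$. The simplification offered here is to obtain the density, the cell problem and this formula from the same identity.

It is also asserted in~\cite{LPK}, with numerical support, that the corrections rule out an extension of~\eqref{e:einstein} to $F\neq0$. We give a separate argument that proves this for every nonconstant potential.

Section~\ref{sec:formulas} recalls the formulas for $U$ and $D$. Section~\ref{sec:expansion} states and proves the expansions. Section~\ref{sec:failure} shows that the corrections do not vanish, and Section~\ref{sec:conclusions} concludes.

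\section{The Drift, the Diffusion Coefficient and the Cell Problem}
\label{sec:formulas}

Put $p=\dot q$ and $\T=\R/L\mathbb Z$. The process $X_t=(q(t),p(t))$ on $\bX=\T\times\R$ has generator
\[
\cL=p\,\partial_q+(F-V'-\gamma p)\,\partial_p+\gamma\beta^{-1}\partial_p^2 .
\]
For $F=0$ its invariant density is $\bar\rho=Z^{-1}e^{-\beta(p^2/2+V(q))}$.

Let $\cC$ be the space of smooth real functions on $\bX$ which, together with each of their derivatives, are $O(e^{\varepsilon p^2})$ for every $\varepsilon>0$. It contains $p$ and is closed under products and differentiation. Functions in $\cC$ can be integrated by parts against $\bar\rho$ without boundary terms.

\begin{theorem}[Hairer and Pavliotis {\cite[Thms.~3.1 and~3.3]{HP}}]\label{thm:HP}
Fix $F\in\R$. The process $X_t$ has a unique invariant probability measure, and its density is $\rho=f\bar\rho$ with $f\in\cC$. For each $h\in\cC$ the equation $-\cL u=h-\int h\rho$ has a solution $u\in\cC$, unique up to an additive constant.
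\end{theorem}

In the notation of~\cite{HP} we have $\tau=1/\gamma$, $v=(F-V')/\gamma$ and $\sigma^2=2/(\beta\gamma)$, and the period is rescaled to one. The theorem says nothing about the dependence on $F$. Note that $\int(\cL u)\rho=0$ for $u\in\cC$, by the stationary Fokker--Planck equation.

The transport coefficients are
\begin{equation}\label{e:UD}
U=\int_\bX p\,\rho\,dp\,dq,\qquad
D=\int_\bX p\,\phi\,\rho\,dp\,dq=\gamma\beta^{-1}\int_\bX(\partial_p\phi)^2\rho\,dp\,dq,
\end{equation}
where $\phi\in\cC$ solves the cell problem
\begin{equation}\label{e:cell}
-\cL\phi=p-U,\qquad \int_\bX\phi\,\rho\,dp\,dq=0 .
\end{equation}
The two expressions for $D$ agree because $\int\cL(\phi^2)\rho=0$. To recover the limits~\eqref{e:limits} in the stationary state, apply It\^o's formula to get
\[
q(t)-q(0)-Ut=\phi(X_0)-\phi(X_t)+\sqrt{2\gamma\beta^{-1}}\int_0^t\partial_p\phi(X_s)\,dW_s ,
\]
and use the It\^o isometry.

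\section{Expansions in Powers of the Tilt}
\label{sec:expansion}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $\cH=L^2(\bX;\bar\rho)$, in which $\cC$ is dense. The mean of $u$ is $\ip u\one$. The operators
\[
a^-=\partial_p,\qquad a^+=-\partial_p+\beta p
\]
are adjoint to each other on $\cC$, and $a^++a^-=\beta p$. We have
\[
\cL=\cL_0+Fa^-,\qquad \cL_0=\cA+\gamma\cS,\qquad
\cA=p\,\partial_q-V'\partial_p,\qquad \cS=-\beta^{-1}a^+a^- .
\]
Since $\cA$ is antisymmetric, the adjoint of $\cL_0$ on $\cC$ is $\hat\cL_0=-\cA+\gamma\cS$. It equals $J\cL_0J$, where $Ju(q,p)=u(q,-p)$.

The following is~\cite[Prop.~3.1]{LPK} together with the symmetry statement of~\cite[Prop.~1.1]{LPK}. Here the series are asserted to converge, so in particular they are asymptotic expansions.

\begin{prop}\label{prop:detailed}
Put $f_0=\one$ and $V_j=\ip p{f_j}$. The equations
\begin{subequations}\label{e:hierarchy}
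\begin{align}
-\hat\cL_0f_j&=a^+f_{j-1}, & \ip{f_j}\one&=0, & j&\ge1,\label{e:fj}\\
-\cL_0\phi_0&=p, & \ip{\phi_0}\one&=0,\label{e:phi0}\\
-\cL_0\phi_j&=a^-\phi_{j-1}-V_j, & \ip{\phi_j}\one&=-\sum_{r=1}^j\ip{f_r}{\phi_{j-r}}, & j&\ge1,\label{e:phij}
\end{align}
\end{subequations}
have unique solutions in $\cC$, and $V_\ell=\beta\ip p{\phi_{\ell-1}}$ for $\ell\ge1$. For $1\le n\le\ell$ define
\[
\Sigma_{n\ell}=\ip{p\,\phi_{\ell-n}}{f_n},\qquad
\Xi_{n\ell}=\beta^{-1}\ip{\phi_{\ell-n}}{\partial_pf_n}.
\]
There is $F_0>0$ such that, for $|F|<F_0$, the following series converge absolutely and
\begin{subequations}
\begin{align}
U&=\sum_{\ell\ge1}F^\ell V_\ell,\label{e:U}\\
D&=\sum_{\ell\ge0}F^\ell\Big[\beta^{-1}V_{\ell+1}+\sum_{n=1}^{\ell}\Sigma_{n\ell}\Big]\label{e:D1}\\
&=\beta^{-1}\frac{dU}{dF}+\sum_{\ell\ge1}F^\ell\sum_{n=1}^{\ell}\Xi_{n\ell}.\label{e:D2}
\end{align}
\end{subequations}
If $V(-q)=V(q)$, then $V_\ell=0$ for even $\ell$, and $\Sigma_{n\ell}=\Xi_{n\ell}=0$ for odd $\ell$.
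\end{prop}

We first show that $\cL_0$ has a bounded inverse on functions of mean zero. This is well known, and the invertibility is used without proof in~\cite{LPK}. To keep the paper self-contained we include a one-dimensional version of the test function argument from hypocoercivity theory~\cite{DMS,AAMN,BFLS}.

\begin{lemma}\label{lem:bound}
There is a constant $C_0$ such that $\|u\|+\|a^-u\|+\|a^+u\|\le C_0\|\cL_0u\|$ for all $u\in\cC$ of mean zero.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $V$, $L$, $\beta$ and $\gamma$. By the antisymmetry of $\cA$,
\begin{equation}\label{e:energy}
\gamma\beta^{-1}\|a^-u\|^2=-\ip{\cL_0u}u\le\|\cL_0u\|\,\|u\| .
\end{equation}
Let $\bar u(q)$ be the Maxwellian average of $u$ over $p$. The Gaussian Poincar\'e inequality gives $\|u-\bar u\|\le\beta^{-1/2}\|a^-u\|$. To bound $\bar u$, put
\[
w(q)=\beta e^{\beta V(q)}\int_0^q\bar u(x)e^{-\beta V(x)}\,dx .
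\]
This function is periodic because $u$ has mean zero. It satisfies $\beta^{-1}w'-V'w=\bar u$ and $\|w\|+\|w'\|\le C\|\bar u\|$. Therefore
\[
-\hat\cL_0(pw)=p^2w'-V'w+\gamma pw=\bar u+\beta^{-1}a^+(pw'+\gamma w).
\]
Taking the inner product with $u$ gives
\[
\|\bar u\|^2=-\ip{\cL_0u}{pw}-\beta^{-1}\ip{a^-u}{pw'+\gamma w}
\le C\big(\|\cL_0u\|+\|a^-u\|\big)\|\bar u\| .
\]
Hence $\|u\|\le C(\|\cL_0u\|+\|a^-u\|)$. By~\eqref{e:energy} and Young's inequality, $\|u\|+\|a^-u\|\le C\|\cL_0u\|$. Finally, $\|a^+u\|^2=\|a^-u\|^2+\beta\|u\|^2$.
\end{proof}

For $h\in\cC$, let $Gh\in\cC$ be the solution of mean zero of $-\cL_0u=h-\ip h\one$, given by Theorem~\ref{thm:HP} at $F=0$. By Lemma~\ref{lem:bound}, the operators $G$, $a^+G$ and
\[
K=a^-G
\]
extend to $\cH$ with norm at most $C_0$. Thus, for $|F|<F_0:=1/C_0$, the operator $I-FK$ has the inverse
\begin{equation}\label{e:R}
R=\sum_{j\ge0}F^jK^j .
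\end{equation}
The next lemma solves the Fokker--Planck equation and the cell problem together.

\begin{lemma}\label{lem:resolvent}
For every $F\in\R$ the range of $I-FK$ contains $\cC$. Whenever $I-FK$ has a bounded inverse $R$,
\begin{equation}\label{e:solution}
f=R^*\one,\qquad \phi=GRp-\ip{GRp}f,\qquad a^-\phi=KRp .
\end{equation}
\end{lemma}

\begin{proof}
Given $h\in\cC$, let $u\in\cC$ solve $-\cL u=h-\ip hf$. This equation says that
\[
g:=h+Fa^-u=\ip hf-\cL_0u .
\]
The second expression shows that $\ip g\one=\ip hf$ and $Gg=u-\ip u\one$, so $Kg=a^-u$. The first then reads $(I-FK)g=h$.

If $R$ exists, then $g=Rh$. Hence $\ip hf=\ip{Rh}\one$ for all $h\in\cC$, that is, $f=R^*\one$. For $h=p$ and $u=\phi$ we get $a^-\phi=KRp$ and $\phi=GRp+\text{const}$. The constant is fixed by $\ip\phi f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detailed}]
\emph{The corrected Einstein relation.} By~\eqref{e:solution}, $U=\ip{Rp}\one$. Since $dR/dF=RKR$,
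\begin{equation}\label{e:mobility}
\frac{dU}{dF}=\ip{KRp}{R^*\one}=\ip{a^-\phi}f .
\end{equation}
Using $\beta p=a^-+a^+$ in~\eqref{e:UD}, we obtain
\begin{equation}\label{e:exact}
D=\ip{p\,\phi}f=\beta^{-1}\frac{dU}{dF}+\beta^{-1}\ip{a^+\phi}f .
\end{equation}

\emph{The coefficients.} Insert~\eqref{e:R} in~\eqref{e:solution}. For $|F|<F_0$ this gives $f=\sum_jF^jf_j$ and $\phi=\sum_jF^j\phi_j$, where we now define
\[
f_j=(K^*)^j\one,\qquad \phi_j=GK^jp+c_j ,
\]
and the constants $c_j$ are the Taylor coefficients of $-\ip{GRp}f$. These series converge absolutely in $\cH$. Since $a^\pm G$ are bounded, so do the termwise series for $a^\pm\phi$, and hence the one for $p\,\phi$.

We check~\eqref{e:hierarchy}. The operator $\hat G=JGJ$ inverts $-\hat\cL_0$ on functions of mean zero. For $h,k\in\cC$ we have $\ip{Gh}k=-\ip{Gh}{\hat\cL_0\hat Gk}=\ip h{\hat Gk}$, so $K^*=\hat Ga^+$ on $\cC$. Thus $f_j=\hat Ga^+f_{j-1}\in\cC$. This is~\eqref{e:fj}, because $a^+f_{j-1}$ has mean zero.

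For $j\ge1$ the function $a^-\phi_{j-1}=K^jp$ has mean $\ip p{f_j}=V_j$. The definition of $G$ therefore gives the differential equation in~\eqref{e:phij}, and likewise the one in~\eqref{e:phi0}. It also follows that $V_j=\ip{\phi_{j-1}}{a^+\one}=\beta\ip p{\phi_{j-1}}$. The conditions on $\ip{\phi_j}\one$ are the Taylor coefficients of $\ip\phi f=0$. The solutions are unique because, by Lemma~\ref{lem:bound}, the kernels of $\cL_0$ and $\hat\cL_0$ in $\cC$ consist of constants.

\emph{The expansions.} Formula~\eqref{e:U} is $U=\ip pf$. The coefficients of $F^\ell$ in $\ip{p\,\phi}f$ and in $\beta^{-1}\ip{a^+\phi}f$ are, respectively,
\[
\sum_{n=0}^\ell\ip{p\,\phi_{\ell-n}}{f_n}
\qquad\text{and}\qquad
\beta^{-1}\sum_{n=0}^\ell\ip{\phi_{\ell-n}}{a^-f_n}.
\]
The terms with $n=0$ are $\beta^{-1}V_{\ell+1}$ and $0$. So the two expressions in~\eqref{e:exact} are~\eqref{e:D1} and~\eqref{e:D2}.

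\emph{Symmetry.} If $V$ is even, the isometry $Tu(q,p)=u(-q,-p)$ commutes with $G$ and anticommutes with $a^-$. Hence $TR(F)T=R(-F)$, and~\eqref{e:solution} gives $Tf_j=(-1)^jf_j$ and $T\phi_j=(-1)^{j+1}\phi_j$. The integrand of $V_\ell$ therefore has parity $(-1)^{\ell+1}$, and those of $\Sigma_{n\ell}$ and $\Xi_{n\ell}$ have parity $(-1)^\ell$. Odd integrands have integral zero.
\end{proof}

\begin{remark}
The identities proved by induction in~\cite[Lemma~3.1]{LPK} were not needed. They can now be read off, since $\ip{a^-\phi_m}{f_{k-m}}=\ip{K^{k+1}p}\one=V_{k+1}$ for $0\le m\le k$.
\end{remark}

\section{Failure of Einstein's Relation Away from Equilibrium}
\label{sec:failure}

Formulas~\eqref{e:D1} and~\eqref{e:D2} measure the deviations from the relations $\beta D=U/F$ and $\beta D=U'$, where $U'=dU/dF$. For constant $V$ both relations hold, since $U=F/\gamma$ and $\phi=(p-U)/\gamma$. We show that this is the only case in which either holds near $F=0$.

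\begin{prop}\label{prop:failure}
The functions $U$ and $D$ are real analytic in $F$ on all of $\R$. If $V$ is not constant, there is $F>0$ at which
\begin{equation}\label{e:chain}
U/F<1/\gamma<U'<\beta D .
\end{equation}
In that case each of the relations $\beta D=U/F$ and $\beta D=U'$ holds only at isolated values of $F$, and neither correction series in~\eqref{e:D1} and~\eqref{e:D2} vanishes identically.
\end{prop}

Analyticity of the drift was established for related models in~\cite{ColletMartinez}. Inequality~\eqref{e:CS} below is the mobility bound of Dechant and Sasa~\cite{DS}, who observed that a mobility above the free value forces enhanced diffusion. We show that such a mobility always occurs.

For the analyticity we use H\"ormander's subelliptic estimate (\cite{Hormander}; see also~\cite[Ch.~2]{HN}). It applies to $\cL_0$ because $\partial_p$ and $[\partial_p,\cA-\gamma p\partial_p]=\partial_q-\gamma\partial_p$ span the tangent space. It states that for each compact subset of $\bX$ there are $s,C>0$ such that
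$\|v\|_{H^s}\le C(\|\cL_0v\|_{L^2}+\|v\|_{L^2})$
for all smooth $v$ supported in that subset.

\begin{proof}
\emph{Analyticity.} Let $u=Gh$ with $h\in\cC$ and $\|h\|\le1$. By Lemma~\ref{lem:bound}, the functions $u$, $\partial_pu$, $pu$ and $\cL_0u$ are bounded in $\cH$. For any cutoff $\chi\in C_c^\infty(\bX)$, the subelliptic estimate bounds $\chi u$ in $H^s$. The bound on $pu$ makes the tails of $u$ uniformly small. By Rellich's theorem, $G$ is compact. So is $K$, since $\|Kh\|^2=\beta\gamma^{-1}\ip h{Gh}$ by~\eqref{e:energy}.

By Lemma~\ref{lem:resolvent}, $I-FK$ has dense range for every real $F$, so it is invertible by the Fredholm alternative. Hence $R$ is analytic on $\R$. Formulas~\eqref{e:solution}--\eqref{e:exact} then hold for all $F$ and show that $U$ and $D$ are analytic.

\emph{A lower bound for $D$.} By~\eqref{e:UD}, \eqref{e:mobility} and the Cauchy--Schwarz inequality,
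\begin{equation}\label{e:CS}
\beta D=\gamma\int(\partial_p\phi)^2\rho\;\ge\;\gamma\Big(\int\partial_p\phi\,\rho\Big)^2=\gamma\,(U')^2 .
\end{equation}
Equality at $F=0$ would mean that $\phi_0=cp+\psi(q)$ with $c$ constant. Equation~\eqref{e:phi0} would then give $cV'=0$ and $\psi'=\gamma c-1$. Periodicity of $\psi$ forces $c=1/\gamma$, so $V$ would be constant. Assume from now on that it is not. Then $U'(0)=\beta D(0)>\gamma U'(0)^2$, and so $U'(0)<1/\gamma$.

\emph{Large tilts.} Put $m(F)=F-\gamma U$ and $y=p-F/\gamma$. The identity $\int(\cL u)\rho=0$ for $u=p$, $u=V$ and $u=y^2/2$ gives, in turn,
\[
m=\int V'\rho,\qquad
\frac{Fm}{\gamma}=-\int yV'\rho,\qquad
\gamma\int y^2\rho=\frac\gamma\beta-\int yV'\rho .
\]
Since $V'$ is bounded, the third identity bounds $\int y^2\rho$ uniformly in $F$. The second then shows that $Fm$ is bounded.

Thus $m(0)=0$, $m'(0)>0$ and $m(F)\to0$ as $F\to\infty$. Apply the mean value theorem between a point where $m$ attains its maximum on $[0,\infty)$ and the first later point where it equals half that maximum. This yields $F>0$ with $m(F)>0$ and $m'(F)<0$, that is, $U/F<1/\gamma<U'$. At this $F$, inequality~\eqref{e:CS} gives $\beta D\ge\gamma(U')^2>U'$, which proves~\eqref{e:chain}.

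The analytic functions $\beta D-U/F$ and $\beta D-U'$ are therefore not identically zero. So their zeros are isolated and their Taylor series at $F=0$ are nonzero.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The expansions of Latorre, Pavliotis and Kramer are the Taylor series of $U=\ip{Rp}\one$ and of the exact identity~\eqref{e:exact}. Their coefficients, the solvability of the Poisson equations and the convergence of the series all follow from the representation~\eqref{e:solution} and the boundedness of $K$. Compactness of $K$ extends the exact formulas to every tilt, and the corrections are nontrivial for every nonconstant potential. We have not determined the exact radius of convergence, nor the order of the first nonzero correction for a given potential.

\end{document}
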